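\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ru}{\mathbb{R}^4_{\uparrow}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Level sets and extrema of the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the peaks and valleys of the directed landscape over an arbitrary set of pairs of space-time points. A single covering number of the set determines the size of its upper and lower level sets up to logarithmic factors. Whenever this covering number tends to infinity, the maximum has Gumbel fluctuations, with no assumption on the shape of the set. We obtain Gumbel limits for the Airy$_2$ process, the Airy sheet and the KPZ fixed point with any bounded initial data, the exact constants in the small-scale shape theorem for the landscape, and the macroscopic Hausdorff dimension of the level sets of the Airy sheet. The limit law comes from a decoupling inequality and Ehrhard's inequality, and requires no local analysis of the peaks.
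\end{abstract}

\bigskip

\noindent{\it MSC 2010 subject classification: 60K35, 60G70, 60G60, 28A80.}\\
\noindent{\it Keywords: directed landscape, Airy sheet, level sets, Gumbel distribution, macroscopic Hausdorff dimension.}

\section{Introduction}

The directed landscape $\cl$ was constructed by Dauvergne, Ortmann and Vir\'ag \cite{DOV22} as the scaling limit of Brownian last passage percolation (LPP). It is a random continuous function on $\Ru=\{(x,s;y,t):s<t\}$. We call $u=(x,s;y,t)$ a \emph{segment} and $|u|=t-s$ its duration, and we set
\[
K(u):=|u|^{-1/3}\Big(\cl(u)+\frac{(x-y)^2}{|u|}\Big).
\]
Every $K(u)$ has the GUE Tracy--Widom law, whose upper and lower tails decay at the rates
\[
I_+(r):=\tfrac43r_+^{3/2},\qquad I_-(r):=\tfrac1{12}r_+^3 .
\]
The field $\cR(x,y):=K(x,0;y,1)$ is the stationary Airy sheet, and $\ca_2:=\cR(0,\cdot)$ is the Airy$_2$ process. The KPZ fixed point at time one with initial data $h_0$ is \cite{MQR21,NQR20}
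\begin{equation}\label{eq:fp}
\mathfrak h(y)=\sup_{x\in\R}\{h_0(x)+\cl(x,0;y,1)\}.
\end{equation}
For $h_0\equiv0$ it is a rescaled Airy$_1$ process.

The extrema of these objects have been studied along single lines. Following Pu \cite{Pu23}, Basu and Bhattacharjee \cite{BaB24} proved that almost surely
\[
\max_{[0,T]}\ca_2\sim\big(\tfrac34\log T\big)^{2/3},\qquad \min_{[0,T]}\ca_2\sim-(12\log T)^{1/3},
\]
together with the analogues for Airy$_1$. Bhattacharjee and Pu \cite{BhP25} found the macroscopic Hausdorff dimension of the corresponding level sets of both processes. In the time direction, laws of the iterated logarithm are proved in \cite{DGL22} for the KPZ fixed point and in \cite{BBBK24} for exponential LPP. Most recently, Chen and Pu \cite{ChP26} obtained a Gumbel limit for the maximum of the Airy$_1$ process over $[0,T]$. Our aim is to treat all subsets of $\Ru$ at once.

To measure the size of a set we use the symmetries of the landscape. For $u=(x,s;y,t)$ let
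\begin{equation}\label{eq:g}
g_u(z,\tau):=\big(x+(y-x)\tau+|u|^{2/3}z,\ s+|u|\tau\big).
\end{equation}
These maps of the plane form a group $G$, generated by shifts, shears and KPZ scalings. It acts on segments through their endpoints, and $g_u$ is the only element that sends $o:=(0,0;0,1)$ to $u$. For $D\ge2$ put
\[
V(D):=\{(x,s;y,t):|x|,|y|,|s|,|t|\le D,\ t-s\ge1/D\},\qquad B(u,D):=g_uV(D).
\]
We call $B(u,D)$ a \emph{ball} of radius $D$, and $B(u,2)$ a \emph{cell}. Let $N(E)$ be the smallest number of cells needed to cover $E\subset\Ru$, with $N(\emptyset)=0$. For a subset of the sheet $\{s=0,t=1\}$, this is comparable to the number of unit lattice squares that it meets.

Our first result says that $N(E)$ governs all level sets in $E$.

\begin{theorem}\label{th:level}
For every $p\ge1$ there is $C=C(p)$ with the following property. Let $E\subset\Ru$ satisfy $3\le N:=N(E)<\infty$ and let $1\le r\le\log N$. Fix a sign, and put $E_\pm(r):=\{u\in E:\pm K(u)>r\}$ and $\mu:=N\e^{-I_\pm(r)}$. Outside an event of probability at most $C(\log N)^{-p}$,
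\[
N(E_\pm(r))<(\log N)^{C}\mu,\qquad\text{and}\qquad N(E_\pm(r))\ge(\log N)^{-C}\mu\quad\text{if }\mu\ge(\log N)^C.
\]
Moreover, outside an event of probability at most $C(\log N)^{-p}$,
\begin{equation}\label{eq:extrema}
\Big|I_+\big(\sup_EK\big)-\log N\Big|+\Big|I_-\big(-\inf_EK\big)-\log N\Big|\le C\log\log N .
\end{equation}
\end{theorem}

Our main result is a limit law for the maximum in the same generality. The $\e^{-1}$-quantile of a random variable $X$ is $\inf\{\rho:\P(X\le\rho)\ge\e^{-1}\}$.

\begin{theorem}\label{th:Gumbel}
Let $E_n\subset\Ru$ be any sets with $N_n:=N(E_n)<\infty$ and $N_n\to\infty$. Let $\rho_n$ be the $\e^{-1}$-quantile of $\sup_{E_n}K$. Then $I_+(\rho_n)=\log N_n+O(\log\log N_n)$, and for all $\xi\in\R$,
\[
\lim_{n\to\infty}\P\Big(2\sqrt{\rho_n}\,\big(\sup_{E_n}K-\rho_n\big)\le\xi\Big)=\exp(-\e^{-\xi}).
\]
\end{theorem}

The sets may be fractal, and may contain segments of very different durations and slopes. The simplest examples are $\ca_2$ on $[0,n]$ and the Airy sheet on $[0,n]^2$. The same law holds for the KPZ fixed point.

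\begin{theorem}\label{th:KPZ}
Let $\beta>0$ and $h_0:\R\to[-\infty,\beta]$. Assume that every interval of length $\beta$ contains a point where $h_0\ge-\beta$. Let $Y_n\subset\R$ meet exactly $n$ of the intervals $[j,j+1)$, $j\in\Z$, and let $\rho_n$ be the $\e^{-1}$-quantile of $\sup_{Y_n}\mathfrak h$. Then $\rho_n=(\frac34\log n)^{2/3}+O(1)$, and for all $\xi\in\R$,
\[
\lim_{n\to\infty}\P\Big(2\sqrt{\rho_n}\,\big(\sup_{Y_n}\mathfrak h-\rho_n\big)\le\xi\Big)=\exp(-\e^{-\xi}).
\]
\end{theorem}

The case of flat data and an interval is the result of \cite{ChP26}, where the centering is explicit. That proof starts from precise asymptotics for the maximum over a fixed interval, in the tradition of Pickands \cite{Pic69}. For a general set no such asymptotics are available, and our centering is a quantile.

Theorem \ref{th:level} has the following almost sure consequences.

\begin{corollary}\label{cor:as}
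{\rm(i)} If $E_1\subset E_2\subset\cdots$ and $N_j:=N(E_j)$ is finite and tends to infinity, then almost surely $I_+(\sup_{E_j}K)$ and $I_-(-\inf_{E_j}K)$ both equal $\log N_j+O(\log\log N_j)$.

{\rm(ii)} Let $E(\vep):=\{u\in[0,1]^4:t-s\ge\vep\}$. Almost surely,
\[
\lim_{\vep\downarrow0}\frac{\max_{E(\vep)}K}{(\log(1/\vep))^{2/3}}=\Big(\frac74\Big)^{2/3},\qquad
\lim_{\vep\downarrow0}\frac{\min_{E(\vep)}K}{(\log(1/\vep))^{1/3}}=-28^{1/3}.
\]
\end{corollary}

Part (i) contains the Airy$_2$ result of \cite{BaB24}. It also shows that the extrema of $\cR$ on $[0,T]^2$ are asymptotic to $(\frac32\log T)^{2/3}$ and $-(24\log T)^{1/3}$. Part (ii) is an analogue of L\'evy's modulus of continuity. The shape bound in \cite[Corollary 10.7]{DOV22} gives $O(\log^{4/3}(1/\vep))$ for both extrema.

We also obtain the two-parameter version of the theorems of \cite{BhP25}. With $\|\cdot\|$ the maximum norm on $\R^2$, define
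\begin{align*}
\mathcal U(\gamma)&:=\big\{w\in\R^2:\|w\|>\e,\ \cR(w)>\gamma(\tfrac34\log\|w\|)^{2/3}\big\},\\
\mathcal V(\gamma)&:=\big\{w\in\R^2:\|w\|>\e,\ \cR(w)<-\gamma(12\log\|w\|)^{1/3}\big\}.
\end{align*}

\begin{corollary}\label{cor:dim}
For $0<\gamma<2^{2/3}$, ${\rm Dim_H}\,\mathcal U(\gamma)=2-\gamma^{3/2}$ almost surely. For $0<\gamma<2^{1/3}$, ${\rm Dim_H}\,\mathcal V(\gamma)=2-\gamma^{3}$ almost surely.
\end{corollary}

The proofs have two main ingredients. The first is a decoupling inequality for any two distant segments, with a small \emph{relative} error (Proposition \ref{prop:decouple}). It develops the method of \cite{BaB24,BhP25}, where a short time interval is cut away and geodesics are confined to disjoint strips. The second is convexity. A maximum of Brownian passage times is a convex function of the noise, so Ehrhard's inequality \cite{Ehr83} applies to it; see \cite{PaV18} for other uses of this inequality for convex functions. Concavity turns a rough estimate of the tail of the maximum over a block into a sharp estimate of its logarithmic derivative, which is all that the Gumbel law needs. A minimum of passage times is not convex, and we do not prove a limit law for the valleys.

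\section{Preliminary}\label{sec:pre}

The letters $c,C$ denote positive constants that may change from line to line. For $u=(x,s;y,t)$ let $\kappa(u):=(y-x)/|u|$ be its slope and $\ell_u(\tau):=x+\kappa(u)(\tau-s)$ its line. We use the following facts from \cite{DOV22}.

\begin{itemize}
\item[(L1)] \cite[Definition 10.1, Lemma 10.2]{DOV22}. For $s<\tau<t$,
\[
\cl(x,s;y,t)=\max_z\{\cl(x,s;z,\tau)+\cl(z,\tau;y,t)\}.
\]
The restrictions of $\cl$ to disjoint time intervals are independent. For $g\in G$, the field $K\circ g$ has the law of $K$. The law of $\cl$ is invariant under $(x,s;y,t)\mapsto(-y,1-t;-x,1-s)$.
\item[(L2)] A weak form of \cite[Proposition 10.5]{DOV22}. For a compact set $Q\subset\Ru$, let $\|K\|_Q$ be the sum of the supremum norm and the $\frac14$-H\"older seminorm of $K$ on $Q$. Then $\P(\|K\|_Q>m)\le C\e^{-cm^{3/2}}$, with $c,C$ depending on $Q$.
\item[(L3)] \cite[Theorem 1.7, Proposition 12.3]{DOV22}. A fixed segment $u$ almost surely has a unique geodesic $\Pi_u$. The maximum in (L1) is attained at $z=\Pi_u(\tau)$, and $\P(\max|\Pi_u-\ell_u|>a|u|^{2/3})\le C\e^{-ca^3}$.
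\end{itemize}

Let $P_\pm(a):=\P(\pm K(o)>a)$. The asymptotics of the Tracy--Widom law and of its density \cite{BBD08} give, as $a\to\infty$,
\begin{equation}\label{eq:TW}
P_+(a)\sim c_+a^{-3/2}\e^{-I_+(a)},\qquad P_-(a)\sim c_-a^{-1/8}\e^{-I_-(a)},
\end{equation}
and, for all real $a$,
\begin{equation}\label{eq:hazard}
|(\log P_\pm)'(a)|\le C(1+a^2).
\end{equation}

We say that $u$ and $v$ are \emph{$D$-separated} if $v\notin B(u,D)$ and $u\notin B(v,D)$. Since $g_{gu}=gg_u$, the group maps balls to balls of the same radius and preserves separation.

\begin{lemma}\label{lem:geo}
Let $D\ge2$ and $D_0:=2^{35}$.
\begin{itemize}
\item[\rm(i)] If $v\in B(u,D)$, then $u\in B(v,D^7)$ and $B(v,D)\subset B(u,D^5)$.
\item[\rm(ii)] A ball of radius $D$ can be covered by $D^C$ cells.
\item[\rm(iii)] If $u,v$ are $D_0$-separated, then $B(u,2)\cap B(v,2)=\emptyset$, and no cell contains both $u$ and $v$.
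\item[\rm(iv)] If $S$ is a maximal $D$-separated subset of $E$, then $N(E)\le D^C|S|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii) we may take $u=o$. If $v\in V(D)$, then $1/D\le|v|\le2D$, and \eqref{eq:g} gives $g_vV(D)\subset V(5D^2)$ and $g_v^{-1}o\in V(5D^4)$. This proves (i). The map $g_v^{-1}$ is affine with Lipschitz constant at most $D^C$, and $V(2)$ is a neighborhood of $o$. Hence $B(v,2)$ contains a Euclidean ball of radius $D^{-C}$ around $v$, and (ii) follows by taking a Euclidean net of $V(D)$. Part (iii) follows from (i). For (iv), the balls $B(u,D^7)$, $u\in S$, cover $E$.
\end{proof}

If $u=(x,0;y,1)$ and $v=(x',0;y',1)$, then $g_u^{-1}v=(x'-x,0;y'-y,1)$. With Lemma \ref{lem:geo}(iii), this justifies the description of $N(E)$ for subsets of the sheet given in the introduction.

\begin{lemma}\label{lem:cell}
For $r\ge2$, every cell $Q$ can be split into at most $r^C$ pieces so that, with probability at least $1-C\e^{-cr^6}$, the oscillation of $K$ on every piece is at most $r^{-3}$. Consequently, for $r\ge1$,
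\begin{equation}\label{eq:cell}
\P\Big(\max_Q\,(\pm K)>r\Big)\le Cr^C\e^{-I_\pm(r)}.
\end{equation}
\end{lemma}

\begin{proof}
By (L1) we may take $Q=V(2)$. Split $Q$ into pieces of diameter at most $r^{-28}$ and apply (L2) with $m=r^4$. Then take a union bound over one point in each piece, and use \eqref{eq:TW} at level $r-r^{-3}$.
\end{proof}

We recall the Barlow--Taylor dimension in the plane \cite{BaT92,KKX17}. The $n$th shell is $[-\e^n,\e^n)^2\setminus[-\e^{n-1},\e^{n-1})^2$. For $A\subset\R^2$ and $\rho>0$, let $\nu^n_\rho(A)$ be the infimum of $\sum_i(l_i\e^{-n})^\rho$ over all covers of the part of $A$ in this shell by upright squares with sides $l_i\ge1$. Then ${\rm Dim_H}A:=\inf\{\rho>0:\sum_n\nu_\rho^n(A)<\infty\}$.

Finally, a random vector is \emph{associated} if any two bounded nondecreasing functions of it have nonnegative covariance \cite{EPW67}. Let $(Z_u)$ be finitely many associated $\{0,1\}$-valued variables, and let $A_1,\dots,A_m$ be disjoint sets of indices. Then
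\begin{equation}\label{eq:Leb}
0\le\P\Big(Z=0\text{ on }\bigcup_iA_i\Big)-\prod_i\P(Z=0\text{ on }A_i)\le\sum_{i<j}\ \sum_{u\in A_i,\,v\in A_j}\Cov(Z_u,Z_v).
\end{equation}
Indeed, $\max_AZ$ and $\sum_AZ-\max_AZ$ are both nondecreasing, so
\[
0\le\Cov\Big(\max_AZ,\max_{A'}Z\Big)\le\Cov\Big(\sum_AZ,\sum_{A'}Z\Big).
\]
This is \eqref{eq:Leb} for $m=2$, and the general case follows by induction. The inequality goes back to Lebowitz \cite{Leb72} and was applied to the Airy processes in \cite{Pu23,BhP25}.

\section{Level sets of the directed landscape}\label{sec:level}

We first state the decoupling inequality. Its proof is given in Section \ref{sec:LPP}.

\begin{proposition}\label{prop:decouple}
There is $C_0\ge35$ with the following property. Let $H\ge2$ and $D\ge H^{C_0}$, and let $u,v$ be $D$-separated. Then for $a,a'\in[0,H]$ and either sign,
\[
\P\big(\pm K(u)>a,\ \pm K(v)>a'\big)\le(1+D^{-1/60})P_\pm(a)P_\pm(a').
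\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:level}]
Write $\Lambda=\log N$. By enlarging $C$ we may assume that $N$ is large. Cover $E$ by $N$ cells. By \eqref{eq:cell}, the expected number of them that meet $E_\pm(r)$ is at most $\Lambda^C\mu$. Markov's inequality gives the upper bound.

For the lower bound let $D=\Lambda^{\max(C_0,60p)}$, and let $S$ be a maximal $D$-separated subset of $E$. By Lemma \ref{lem:geo}, $ND^{-C}\le|S|\le N$. Let $Z$ be the number of $u\in S$ with $\pm K(u)>r$. No cell contains two points of $S$, so $N(E_\pm(r))\ge Z$. By \eqref{eq:TW}, $\E Z\ge\Lambda^{-C'}\mu$ for some $C'=C'(p)$. Proposition \ref{prop:decouple} with $H=\Lambda$ gives $\Var Z\le\E Z+\Lambda^{-p}(\E Z)^2$. Therefore
\[
\P(Z\le\tfrac12\E Z)\le\frac4{\E Z}+4\Lambda^{-p},
\]
which is at most $8\Lambda^{-p}$ when $\mu\ge\Lambda^{C'+p}$. This proves the lower bound.

Now apply the two bounds at the levels where $\mu=\Lambda^{-C}$ and $\mu=\Lambda^{C}$. With the stated probability the first level set is empty and the second is not. This gives \eqref{eq:extrema}.
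\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:as}]
(i) For each $k$, the indices $j$ with $2^k\le N_j<2^{k+1}$ form a finite, possibly empty, interval. Apply \eqref{eq:extrema} with $p=2$ to its first and last index. The failure probabilities are $O(k^{-2})$, so the Borel--Cantelli lemma applies. The other indices follow by monotonicity.

(ii) The measure $m(\mathrm du)=|u|^{-10/3}\,\mathrm dx\,\mathrm ds\,\mathrm dy\,\mathrm dt$ is $G$-invariant, so all cells have the same mass. Since $m(E(\vep))\asymp\vep^{-7/3}$, we have $N(E(\vep))\ge c\vep^{-7/3}$. Conversely, let $S$ be a maximal $D_0$-separated subset of $E(\vep)$. The cells $B(u,2)$, $u\in S$, are disjoint. They lie in $\{u\in[-5,5]^4:t-s\ge\vep/2\}$, which has mass $O(\vep^{-7/3})$. By Lemma \ref{lem:geo}(iv), $N(E(\vep))\le C|S|\le C\vep^{-7/3}$. Apply (i) along $\vep=2^{-j}$ and use monotonicity. The constants are $\frac34\cdot\frac73=\frac74$ and $12\cdot\frac73=28$.
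\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Let $(A,a)$ be either $(\mathcal U(\gamma),\gamma^{3/2})$ or $(\mathcal V(\gamma),\gamma^3)$, so that $0<a<2$. On the $n$th shell, the level $r$ in the definition of $A$ satisfies $a(n-1)\le I_\pm(r)\le an$.

By \eqref{eq:cell}, the part of $A$ in this shell meets on average at most $Cn^C\e^{(2-a)n}$ unit lattice squares. Hence $\sum_n\E\nu_\rho^n(A)<\infty$ for $\rho>2-a$, and ${\rm Dim_H}A\le2-a$ almost surely.

The lower bound is a variant of the thickness argument of \cite{KKX17}. Fix $\theta\in(a/2,1)$ and put $\rho=2(1-\theta)$. In the square $[\e^{n-1},\e^n)^2$ choose at least $c\e^{\rho n}$ disjoint grid squares of side $\e^{\theta n}$. Each has covering number of order $\e^{2\theta n}$. By \eqref{eq:extrema}, each meets $A$ with probability $1-o(1)$, uniformly. By Markov's inequality, at least half of them meet $A$ with probability $1-o(1)$. On this event pick one point of $A$ in each of those squares.

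A square of side $l\ge1$ contains at most
\[
C\min\{(1+l\e^{-\theta n})^2,\ \e^{\rho n}\}\le Cl^\rho
\]
of the chosen points. Every cover therefore has $\sum_il_i^\rho\ge c\e^{\rho n}$, so $\nu_\rho^n(A)\ge c$. This event has probability tending to one, so it almost surely occurs for infinitely many $n$. Hence ${\rm Dim_H}A\ge2(1-\theta)$. Let $\theta\downarrow a/2$.
\end{proof}

\section{Gumbel fluctuations of the maximum}\label{sec:Gumbel}

Theorems \ref{th:Gumbel} and \ref{th:KPZ} follow from a statement about arbitrary barriers. Let $\mathfrak B_r$ be the class of all functions $b:\Ru\to[r,r^2]\cup\{\infty\}$, and set
\[
M_b:=\sup\big\{2\sqrt{b(u)}\,(K(u)-b(u)):b(u)<\infty\big\}.
\]

\begin{theorem}\label{th:barrier}
For every $\xi_0>0$,
\[
\lim_{r\to\infty}\ \sup_{b\in\mathfrak B_r}\ \sup_{|\xi|\le\xi_0}\Big|\P(M_b\le\xi)-\P(M_b\le0)^{\exp(-\xi)}\Big|=0 .
\]
\end{theorem}

We need the following two properties, which are proved in Section \ref{sec:LPP}. Let $\Phi$ be the standard normal distribution function.

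\begin{proposition}\label{prop:convex}
Let $F\subset\Ru$ be finite.
\begin{itemize}
\item[\rm(i)] The vector $(K(u))_{u\in F}$ is associated.
\item[\rm(ii)] For any $a_u>0$ and $c_u\in\R$, the function $\xi\mapsto\Phi^{-1}\big(\P(\max_{u\in F}a_u(K(u)-c_u)\le\xi)\big)$ is concave.
\end{itemize}
\end{proposition}

\subsection{The tail of the maximum over a block}

\begin{lemma}\label{lem:block}
Fix $C_*,\xi_0>0$. Let $A\subset\Ru$ have at least one and at most $\exp(C_*\log^2r)$ elements, and let $b:A\to[r,r^2]$. Put $q(\xi):=\P(\max_A2\sqrt b\,(K-b)>\xi)$. As $r\to\infty$, uniformly in $A$, $b$ and $|\xi|\le\xi_0$,
\[
q(\xi)\le\e^{-r},\qquad q(\xi)=\e^{-\xi+o(1)}q(0).
\]
\end{lemma}

\begin{proof}
Let $b_*=\min_Ab$, $\iota=I_+(b_*)\ge r^{3/2}$ and $h=\log^4r$. For $|\xi|\le h$, the function $z\mapsto z+\xi/(2\sqrt z)$ is increasing on $[r,\infty)$. Hence $q(\xi)$ lies between $P_+(b_*+\xi/(2\sqrt{b_*}))$ and $|A|$ times this number. Since $I_+(b_*+\xi/(2\sqrt{b_*}))=\iota+\xi+o(1)$, we see from \eqref{eq:TW} that
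\[
-\log q(\xi)=\iota+\xi+O(\log^2r),\qquad|\xi|\le h .
\]
This proves the first claim.

Put $\psi(\xi)=\Phi^{-1}(1-q(\xi))$. Because $-\log(1-\Phi(z))=z^2/2+O(\log z)$ as $z\to\infty$,
\begin{equation}\label{eq:psi}
\psi(\xi)=\sqrt{2\iota}+\frac{\xi+O(\log^2r)}{\sqrt{2\iota}},\qquad|\xi|\le h .
\end{equation}
By Proposition \ref{prop:convex}(ii), $\psi$ is concave. So for $0<|\xi|\le\xi_0$,
\[
\frac{\psi(h)-\psi(0)}{h}\le\frac{\psi(\xi)-\psi(0)}{\xi}\le\frac{\psi(0)-\psi(-h)}{h}.
\]
By \eqref{eq:psi}, both outer terms equal $(1+O(\log^{-2}r))/\sqrt{2\iota}$. Thus $\psi(\xi)-\psi(0)=\xi(1+o(1))/\sqrt{2\iota}$. The derivative of $-\log(1-\Phi(z))$ is $z+O(1/z)$, which equals $(1+o(1))\sqrt{2\iota}$ between $\psi(0)$ and $\psi(\xi)$. Therefore $\log q(0)-\log q(\xi)=\xi+o(1)$.
\end{proof}

\subsection{A random partition}

We need to cut an arbitrary set into small, well separated blocks without losing its maximizer. For this we use a randomly shifted partition, a familiar tool in the theory of metric embeddings \cite{Bar96}.

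\begin{lemma}\label{lem:partition}
Let $D\ge2$ and $k\ge8$. There is a random partition of $\Ru$ into blocks, each contained in a ball of radius $D^{7k}$, such that for every $u$ the ball $B(u,D)$ lies in a single block with probability at least $1-C/k$.
\end{lemma}

\begin{proof}
Let $\varphi_0,\dots,\varphi_3$ be independent and uniform on $[0,1)$. First divide $\Ru$ into bands according to the integer part of $\log|u|/(k\log D)+\varphi_0$. A KPZ scaling maps each band onto $\{D^{-k}\le|u|<1\}$, and we subdivide the band in these coordinates. Put $W=D^{2k}$ and write $s(u)$ for the starting time of $u$. The blocks are the sets on which the three labels
\[
i_1=\Big\lfloor\frac{s(u)}W+\varphi_1\Big\rfloor,\qquad
i_2=\Big\lfloor\frac{\kappa(u)}W+\varphi_2\Big\rfloor,\qquad
i_3=\Big\lfloor\frac{\ell_u(\tau_*)}{W^3}+\varphi_3\Big\rfloor
\]
are constant, where $\tau_*=(i_1-\varphi_1)W$.

After a time shift, a shear and a space shift, all segments of a given block have $s(u),\kappa(u)\in[0,W]$ and $\ell_u(0)\in[0,W^3]$. They then lie in $V(3W^3)\subset V(D^{7k})$. This proves the first property.

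Let $v\in B(u,D)$. Then $|v|/|u|\in[1/D,2D]$, so $B(u,D)$ meets two bands with probability at most $4/k$. In the coordinates of the band of $u$, formula \eqref{eq:g} gives
\[
|s(v)-s(u)|\le D,\qquad|\kappa(v)-\kappa(u)|\le2D^{2+k/3},\qquad|\ell_v(s(v))-\ell_u(s(v))|\le D .
\]
With $\tau_*$ defined by $u$, it follows that
\[
|\ell_v(\tau_*)-\ell_u(\tau_*)|\le D+2D^{2+k/3}(W+D)\le W^2 .
\]
Revealing $\varphi_1,\varphi_2,\varphi_3$ in turn, we see that some label varies on $B(u,D)$ with probability at most $(2D+4D^{2+k/3}+2)/W\le C/k$.
\end{proof}

\subsection{Proof of the limit theorems}

\begin{proof}[Proof of Theorem \ref{th:barrier}]
Below, $o(1)$ refers to $r\to\infty$ and is uniform in $b$ and in $|\xi|\le\xi_0+1$. We will use that $(z,\theta)\mapsto z^\theta$ is uniformly continuous when $z\in[0,1]$ and $\theta$ lies in a compact subset of $(0,\infty)$.

Let $E=\{b<\infty\}$. Since $K$ is continuous, $M_b$ is the increasing limit of the maxima over finite subsets of $E$, chosen so that the points $(u,b(u))$ become dense in the graph of $b$. It therefore suffices to treat finite nonempty $E$.

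\smallskip
\noindent{\bf Step 1: thinning.}
Cover $E$ by $N(E)$ cells and split them into pieces as in Lemma \ref{lem:cell}. In each piece that meets $E$, choose a point of $E$ minimizing $b$. Let $F$ be the set of chosen points and let $M=\max_F2\sqrt b\,(K-b)\le M_b$.

The cells of the cover that meet a ball $B(u,D)$ all lie in $B(u,D^C)$, and this larger ball can be covered by $D^{C'}$ cells. Since the cover is minimal, there are at most $D^{C'}$ such cells. Hence
\begin{equation}\label{eq:count}
|F\cap B(u,D)|\le(Dr)^C\qquad\text{for all }u\in\Ru,\ D\ge2 .
\end{equation}
For $u\in F$ let $Z_u(\xi)$ be the indicator of $\{K(u)>b(u)+\xi/(2\sqrt{b(u)})\}$, and put $\lambda(\xi)=\sum_{u\in F}\E Z_u(\xi)$. All these levels lie in $[0,H]$ with $H=2r^2$.

\smallskip
\noindent{\bf Step 2: the degenerate case.}
Take $D=H^{C_0}$. By Lemma \ref{lem:geo}(i) and \eqref{eq:count}, each point of $F$ is $D$-separated from all but at most $r^{C_1}$ points of $F$, for a universal $C_1$. Proposition \ref{prop:decouple} and Chebyshev's inequality give
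\[
\P(M\le\xi_0)=\P\Big(\sum_{u\in F}Z_u(\xi_0)=0\Big)\le\frac{r^{C_1}}{\lambda(\xi_0)}+D^{-1/60}.
\]
If $\lambda(\xi_0)\ge r^{C_1+1}$, both terms in the theorem are $o(1)$ and we are done. So assume otherwise. By \eqref{eq:TW}, we then have, for large $r$,
\begin{equation}\label{eq:lambda}
\lambda(\xi)\le r^{C_1+2}\qquad\text{for }|\xi|\le\xi_0+1 .
\end{equation}

Each $\E Z_u(0)$ is at least $\e^{-2r^3}$, so $|F|\le r^{C_1+2}\e^{2r^3}$. By Lemma \ref{lem:cell}, with probability $1-o(1)$ the oscillation of $K$ is at most $r^{-3}$ on every piece that meets $E$. On this event $M\le\xi-1/r$ implies $M_b\le\xi$. Here we use that $z\mapsto z+\xi'/(2\sqrt z)$ is increasing on $[r,\infty)$ for bounded $\xi'$, and that $2\sqrt b\,r^{-3}\le1/r$. Thus
\begin{equation}\label{eq:sandwich}
\P(M\le\xi-1/r)-o(1)\le\P(M_b\le\xi)\le\P(M\le\xi).
\end{equation}

\smallskip
\noindent{\bf Step 3: blocks.}
Now take $D=r^{C_2}$, with the constant $C_2$ so large that $D\ge H^{C_0}$ and $D^{-1/60}r^{2C_1+4}\le1/r$. Let $k=\lceil\log r\rceil$, and take the partition of Lemma \ref{lem:partition} independently of $\cl$. Call $u\in F$ \emph{good} if $B(u,D)$ lies in a single block.

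Let $U\in F$ attain the maximum $M$, with ties broken by a fixed order. By independence, $U$ is good with probability at least $1-C/k$. We may therefore fix one realization of the partition for which this bound holds. Let $A_1,\dots,A_m$ be the nonempty sets of good points in the different blocks, and let $M_i=\max_{A_i}2\sqrt b\,(K-b)$. Then
\[
\P\big(M\ne\max_iM_i\big)\le C/k=o(1).
\]
Good points in different blocks are $D$-separated. By Proposition \ref{prop:convex}(i), \eqref{eq:Leb}, Proposition \ref{prop:decouple} and \eqref{eq:lambda},
\[
0\le\P\big(\max_iM_i\le\xi\big)-\prod_i\P(M_i\le\xi)\le D^{-1/60}\lambda(\xi)^2\le1/r .
\]
Writing $q_i(\xi)=\P(M_i>\xi)$, we obtain
\begin{equation}\label{eq:product}
\P(M\le\xi)=\prod_i(1-q_i(\xi))+o(1).
\end{equation}

\smallskip
\noindent{\bf Step 4: conclusion.}
By \eqref{eq:count}, $|A_i|\le(D^{7k}r)^C\le\exp(C\log^2r)$. Lemma \ref{lem:block} gives, uniformly in $i$,
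\[
\log(1-q_i(\xi))=(\e^{-\xi}+o(1))\log(1-q_i(0)).
\]
All these logarithms are negative, so we may sum over $i$. With \eqref{eq:product}, this yields $\P(M\le\xi)=\P(M\le0)^{\exp(-\xi)}+o(1)$. In particular $\P(M\le\xi-1/r)=\P(M\le\xi)+o(1)$ for $|\xi|\le\xi_0$. The theorem now follows from \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Gumbel}]
The estimate of $\rho_n$ follows from \eqref{eq:extrema}. Let $b=\rho_n$ on $E_n$ and $b=\infty$ elsewhere, so that $M_b=2\sqrt{\rho_n}(\sup_{E_n}K-\rho_n)$. Put $\alpha_n=\P(M_b\le0)$. By the definition of $\rho_n$, we have $\alpha_n\ge\e^{-1}$ and $\P(M_b\le-\delta)<\e^{-1}$ for every $\delta>0$. Theorem \ref{th:barrier} turns the second bound into $\alpha_n^{\exp(\delta)}\le\e^{-1}+o(1)$. Hence $\alpha_n\to\e^{-1}$, and a second application of Theorem \ref{th:barrier} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:KPZ}]
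Constants may depend on $\beta$. Put $w(x,y)=(x-y)^2-h_0(x)\ge(x-y)^2-\beta$. By \eqref{eq:fp}, $\mathfrak h(y)=\sup_x\{\cR(x,y)-w(x,y)\}$. Sum \eqref{eq:cell} over the unit squares that meet $\R\times Y_n$. For large $\rho$ and $-\beta\le w_0\le\rho$, this gives
\begin{equation}\label{eq:far}
\P\big(\cR-w>\rho\text{ somewhere on }(\R\times Y_n)\cap\{w\ge w_0\}\big)\le Cn\rho^C\e^{-I_+(\rho+w_0)}.
\end{equation}
Taking $w_0=-\beta$ shows that $\rho_n\le(\frac34\log n)^{2/3}+C$. For the reverse bound, choose a point $y_j\in Y_n$ in each of the $n$ unit intervals, and a point $x_j$ with $w(x_j,y_j)\le\beta^2+\beta$. Then apply \eqref{eq:extrema} to the set of segments $(x_j,0;y_j,1)$, whose covering number is of order $n$.

It follows that $I_+(\rho_n)\ge\log n-C\sqrt{\rho_n}$. So the right side of \eqref{eq:far} tends to zero for $w_0=\sqrt{\rho_n}$ and $\rho=\rho_n-1$. Define $b(x,0;y,1)=\rho_n+w(x,y)$ if $y\in Y_n$ and $w(x,y)\le\sqrt{\rho_n}$, and let $b=\infty$ elsewhere. For large $n$ we have $b\in\mathfrak B_r$ with $r=\rho_n-\beta$, and $b/\rho_n\to1$ uniformly where $b$ is finite. Hence, for fixed $\xi\in\R$ and $\delta>0$,
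\[
\P(M_b\le\xi-\delta)-o(1)\le\P\Big(2\sqrt{\rho_n}\big(\sup_{Y_n}\mathfrak h-\rho_n\big)\le\xi\Big)\le\P(M_b\le\xi+\delta).
\]
As in the previous proof, the definition of $\rho_n$ and Theorem \ref{th:barrier} imply that $\P(M_b\le0)\to\e^{-1}$, and then that $\P(M_b\le\xi)\to\exp(-\e^{-\xi})$. Let $\delta\downarrow0$.
\end{proof}

\section{Estimates in Brownian LPP}\label{sec:LPP}

It remains to prove Propositions \ref{prop:decouple} and \ref{prop:convex}. We describe Brownian LPP in the coordinates of the landscape. In the $n$th model, each horizontal line $\R\times\{j/n\}$, $j\in\Z$, carries an independent two-sided Brownian motion. A directed path runs along these lines and jumps from each line to the next. Its weight is the sum of the Brownian increments along its horizontal pieces. The rescaled passage time $\cl_n(u)$ is a positive constant times the largest weight of a path joining the endpoints of $u$, plus a deterministic function of $u$. We define $K_n$ from $\cl_n$ as $K$ was defined from $\cl$.

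By \cite[Theorems 1.5 and 1.8]{DOV22}, $\cl_n$ converges in law to $\cl$, uniformly on compact sets. Moreover, for fixed $u$ the maximizing path converges in law to the graph of $\Pi_u$ in the Hausdorff distance.

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Restrict the jump locations to a finite grid that includes the endpoints of the segments in $F$. Each $K_n(u)$, $u\in F$, is then replaced by a maximum of finitely many affine functions, with nonnegative coefficients, of finitely many independent Gaussian increments. Refining the grid and letting $n\to\infty$ along a diagonal sequence, these vectors converge in law to $(K(u))_{u\in F}$.

Nondecreasing functions of independent variables are associated, and association is preserved by weak limits \cite{EPW67}. This proves (i).

For (ii), the approximating maximum is a convex function $f$ of a Gaussian vector. Ehrhard's inequality \cite{Ehr83} states that, for a Gaussian measure $\mathsf g$, nonempty convex sets $A,A'$ and $0<\theta<1$,
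\[
\Phi^{-1}\big(\mathsf g(\theta A+(1-\theta)A')\big)\ge\theta\,\Phi^{-1}(\mathsf g(A))+(1-\theta)\,\Phi^{-1}(\mathsf g(A')).
\]
Since $\{f\le\theta\xi+(1-\theta)\xi'\}\supset\theta\{f\le\xi\}+(1-\theta)\{f\le\xi'\}$, the function $\xi\mapsto\Phi^{-1}(\P(f\le\xi))$ is concave. The limiting maximum has no atoms, so the distribution functions converge pointwise. The limit takes values in $(0,1)$ by (i) and \eqref{eq:TW}. Hence concavity passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decouple}]
By choosing $C_0$ large we may assume that $D$ is large. Suppose $|v|\le|u|$ and apply $g_u^{-1}$. Then $u=o$, and $v=(x,s;y,t)$ satisfies $|v|\le1$ and $v\notin V(D)$. If $\max(|s|,|t|)>D$, the two time intervals are disjoint and the variables are independent. So we assume that $|v|<1/D$ or $\max(|x|,|y|)>D$.

Consider the closed, possibly empty, interval
\[
J_0:=\{\tau\in[s,t]:|\ell_v(\tau)|\le\sqrt D\}.
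\]
Its length is at most $4D^{-1/2}$. This is clear if $|v|<1/D$. In the other case, if $J_0\neq\emptyset$ then $|y-x|\ge D/2$, so $|\kappa(v)|\ge D/2$, and the bound follows. Let $J$ be the closed $D^{-1/2}$-neighborhood of $J_0$. It has length at most $\theta:=6D^{-1/2}$.

Replace the Brownian motions on the lines with heights in $J$ by independent copies. Let $\cl_n'$ and $K_n'$ be the resulting passage times. Along a subsequence, $(\cl_n,\cl_n')$ converges jointly in law on a countable dense set of segments containing $o$ and $v$. The limit extends by continuity to a pair $(\cl,\cl')$ of directed landscapes. They agree on every segment whose time interval is disjoint from the interior of $J$.

\smallskip
\noindent{\bf Step 1: the resampling has a small effect on $K(o)$.}
Put $\eta=D^{-1/30}$. We claim that
\begin{equation}\label{eq:resample}
\P\big(|K(o)-K'(o)|>\eta\big)\le C\e^{-D^{1/30}}.
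\end{equation}
This is trivial if $J\cap[0,1]=\emptyset$. Otherwise write $J\cap[0,1]=[\tau_1,\tau_2]$. By the reflection symmetry in (L1), we may assume that $\tau_2\le2/3$. Put $W=D^{1/10}$ and
\[
\Omega:=\max_{|z|\le W}|\cl(z,\tau_1;0,1)-\cl(z,\tau_2;0,1)|,
\]
and define $\Omega'$ from $\cl'$ in the same way.

By (L3), with probability at least $1-C\e^{-cW^3}$ the geodesics of $o$ in both landscapes stay in $[-W,W]$. On this event, if $\tau_1>0$, then $\cl(o)$ differs by at most $\Omega$ from
\[
\max_{|z|\le W}\{\cl(0,0;z,\tau_1)+\cl(z,\tau_2;0,1)\}.
\]
If $\tau_1=0$, it differs by at most $\Omega$ from $\cl(0,\tau_2;0,1)$. In both cases the comparison quantity is the same for $\cl$ and $\cl'$. Hence $|K(o)-K'(o)|\le\Omega+\Omega'$.

To bound $\Omega$, write
\[
\cl(z,\tau;0,1)=(1-\tau)^{1/3}K(z,\tau;0,1)-\frac{z^2}{1-\tau}.
\]
The last term varies by at most $CW^2\theta$ for $\tau\in[\tau_1,\tau_2]$. For $|z|\le W$ there is an integer $j$ with $|j|\le3W+1$ and $|z-j(1-\tau_1)|\le1$. The map $(z,\tau)\mapsto(z-j(1-\tau),\tau)$ belongs to $G$. It sends $(z,\tau_1;0,1)$ and $(z,\tau_2;0,1)$ into a fixed compact set, at distance at most $CW\theta$ from each other. Apply (L1) and (L2) with $m=D^{1/20}$ for each $j$. Outside an event of probability $CW\exp(-cD^{3/40})$, we obtain
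\[
\Omega\le CW^2\theta+CD^{1/20}(W\theta)^{1/4}\le CD^{-1/20}.
\]
The same holds for $\Omega'$, and \eqref{eq:resample} follows.

\smallskip
\noindent{\bf Step 2: $K'(o)$ and $K(v)$ are almost independent.}
Define the regions
\[
\Sigma:=\{(z,\tau):|z|<\sqrt D/2\},\qquad\Sigma':=\{(z,\tau):|z|>\sqrt D/2\}\cup(\R\times J).
\]
Let $X_n$ be defined like $K'_n(o)$, but using only paths whose horizontal pieces lie in $\Sigma$. Let $X_n'$ be defined like $K_n(v)$, but using only paths whose horizontal pieces lie in $\Sigma'$. An empty maximum is $-\infty$. The variable $X_n$ depends on the new Brownian motions and on the original increments in $\Sigma\setminus(\R\times J)$. The variable $X'_n$ depends on the original increments in $\Sigma'$. These two regions are disjoint, so $X_n$ and $X_n'$ are independent.

If $\max|\Pi_o|\le\sqrt D/4$, the graph of $\Pi_o$ lies in the open set $\Sigma$. If $\max|\Pi_v-\ell_v|\le\sqrt D/4$, the graph of $\Pi_v$ lies in the interior of $\Sigma'$: at times in $J_0$ it is in the interior of $\R\times J$, and at all other times $|\Pi_v|>3\sqrt D/4$. By (L3), the bound $|v|\le1$, and the convergence of maximizing paths,
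\[
\limsup_{n\to\infty}\big[\P(X_n\ne K'_n(o))+\P(X'_n\ne K_n(v))\big]\le C\e^{-cD^{3/2}}.
\]
Letting $n\to\infty$ along the subsequence gives
\begin{equation}\label{eq:indep}
\P\big(\pm K'(o)>a-\eta,\ \pm K(v)>a'\big)\le P_\pm(a-\eta)P_\pm(a')+C\e^{-cD^{3/2}}.
\end{equation}

\smallskip
\noindent{\bf Step 3: the relative error.}
By \eqref{eq:hazard}, $P_\pm(a-\eta)\le(1+CH^2\eta)P_\pm(a)$ when $H^2\eta\le1$. By \eqref{eq:TW}, $P_\pm(a)$ and $P_\pm(a')$ are at least $c\e^{-H^3}$. Combining \eqref{eq:resample} and \eqref{eq:indep}, we find
\[
\frac{\P(\pm K(o)>a,\ \pm K(v)>a')}{P_\pm(a)P_\pm(a')}\le1+CH^2D^{-1/30}+C\e^{2H^3-D^{1/30}}.
\]
If $C_0$ is large enough, the right side is at most $1+D^{-1/60}$ for all $H\ge2$ and $D\ge H^{C_0}$.
\end{proof}

\end{document}
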